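\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{mathrsfs}
\usepackage[colorlinks, citecolor=blue, linkcolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\numberwithin{equation}{section}

\def\Ft{\mathcal{F}_{t}}
\def\G{\mathcal{G}}
\def\Cot{\mathcal{C}}
\def\eps{\varepsilon}
\def\RR{\mathbb{R}}
\def\Sp{\mathbb{S}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}

\title[Space forms and quadratic functionals in dimension three]{Flat spaces and space forms as critical metrics\\ of quadratic functionals in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We prove that a complete three-manifold with non-negative scalar curvature which is critical for $\int(|Ric|^{2}+tR^{2})\,dV$, with $t\geq-3/8$, is flat, except for the spherical space forms at $t=-1/3$. This was known for $t=-3/8$ (the $\sigma_{2}$-curvature functional) and for $t\geq-1/3$. We deduce it from a characterization of space forms which allows a non-negative Lagrange multiplier, and in which the constant $-3/8$ is optimal. For the $\sigma_{2}$-curvature functional we also show that complete critical metrics of finite energy are flat, with no assumption on the sign of the curvature.
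\end{abstract}

\maketitle

\centerline{\bf AMS subject classification: 53C21, 53C24, 53C25}

\section{Introduction}

Let $(M^{3},g)$ be a smooth connected Riemannian manifold without boundary. We write $Ric$ for its Ricci tensor, $R$ for its scalar curvature, $E=Ric-\frac13Rg$ for the trace-less Ricci tensor and $A=Ric-\frac14Rg$ for the Schouten tensor. Since the Weyl tensor vanishes, every quadratic curvature functional is a multiple of $\int R^{2}dV$ or of
$$
\Ft \,=\, \int |Ric|^{2}\,dV+t\int R^{2}\,dV\,,\qquad t\in\RR\,.
$$
A metric is \emph{critical} for $\Ft$ if it is stationary under compactly supported variations, that is, if $\nabla\Ft=0$. The value $t=-3/8$ gives the $\sigma_{2}$-curvature functional
$$
\mathscr{F}_{2}\,=\,\int\sigma_{2}(A)\,dV\,=\,-\tfrac12\,\mathcal{F}_{-3/8}\,.
$$
Gursky and Viaclovsky~\cite{gv01} proved that, on a closed three-manifold, a critical point of $\mathscr{F}_{2}$ among unit volume metrics has constant curvature if $\mathscr{F}_{2}\geq0$.

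The study of complete critical metrics goes back to Anderson~\cite{and}, who proved that the non-compact ones with $R\geq0$ are flat when $t=0$ or $t=-1/3$. Catino, Mastrolia and Monticelli~\cite{cmm16} obtained the same conclusion for $t=-3/8$. Later they showed that for $t>-1/3$ every complete critical metric is flat~\cite[Theorem 1.2]{cmm23}, and recently that every complete critical metric for $\int R^{2}dV$ is scalar flat~\cite{cmm26}. These results leave out the interval $-3/8<t<-1/3$, where the methods used at the two endpoints both fail: $R$ need not be superharmonic, as it is for $t\geq-1/3$, and the equations do not prescribe the ratio $|E|/R$, as they do for $t=-3/8$. Our first result covers this interval.

\begin{teo}\label{t-main}
Let $t\geq-3/8$ and let $(M^{3},g)$ be a complete critical metric for $\Ft$ with non-negative scalar curvature. Then either $(M^{3},g)$ is flat, or $t=-1/3$ and $(M^{3},g)$ is a spherical space form.
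\end{teo}

The new range contains the total $Q$-curvature, which in dimension three is $-2\mathcal{F}_{-23/64}$. Theorem~\ref{t-main} is a consequence of the following statement, which also applies to the volume-constrained problem.

\begin{teo}\label{t-mult}
Let $-3/8\leq t\leq-1/3$ and let $(M^{3},g)$ be a complete manifold with non-negative scalar curvature such that
\begin{equation}\label{eq-mult}
\nabla\Ft\,=\,\frac{\Lambda}{6}\,g
\end{equation}
for a constant $\Lambda\geq0$. Then $g$ has constant sectional curvature, and $\Lambda=-(t+\frac13)R^{2}$.
\end{teo}

On a closed manifold of unit volume, \eqref{eq-mult} is the equation of the constrained critical points, and $\Lambda=-\Ft(g)$. Thus such a point has constant curvature whenever $R\geq0$, $\Ft(g)\leq0$ and $t\geq-3/8$ (for $t>-1/3$ this is trivial). For $R\geq0$ this extends the theorem of~\cite{gv01} from a single functional to a half-line of functionals, and the half-line cannot be enlarged.

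\begin{teo}\label{t-sharp}
There are numbers $t_{j}<-3/8$ with $t_{j}\to-3/8$, and metrics $g_{j}$ on $\Sp^{3}$ with positive sectional curvature and non-constant scalar curvature, which satisfy~\eqref{eq-mult} with $t=t_{j}$ and $\Lambda>0$.
\end{teo}

Neither sign condition in Theorem~\ref{t-mult} can be dropped. The homogeneous metrics $dr^{2}+e^{2ar}dx^{2}+e^{2br}dy^{2}$ have $R<0$ and are critical for $t=-\frac{a^{2}+b^{2}}{2(a^{2}+ab+b^{2})}$, which takes every value in $[-1,-1/3]$ (see~\cite{bcg} for the homogeneous case). For each $t\in[-3/8,-1/3]$ there is a non-round Berger sphere with $R>0$ solving~\eqref{eq-mult} with $\Lambda<0$~\cite[Section 7]{gv15}.

For $\mathscr{F}_{2}$ itself, the hypothesis $R\geq0$ of~\cite{cmm16} can be replaced by growth conditions. Let $r$ be the distance from a point $O\in M^{3}$ and let $B_{s}=\{r<s\}$.

\begin{teo}\label{t-sigma}
Let $(M^{3},g)$ be a complete critical metric for $\mathscr{F}_{2}$.
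\begin{itemize}
\item[(i)] If $R\geq-C(1+r^{2})$ for some constant $C$, then $g$ has non-positive sectional curvature.
\item[(ii)] If $\displaystyle\liminf_{s\to\infty}\frac{1}{\log s}\int_{B_{s}}R^{2}\,dV=0$, in particular if $R\in L^{2}(M^{3})$, then $g$ is flat.
\end{itemize}
\end{teo}

Part (i) contains the theorem of~\cite{cmm16}, and the logarithmic rate in (ii) is optimal (Remark~\ref{r-ex}).

Two questions remain open. The metrics of Theorem~\ref{t-sharp} have $\Lambda>0$, so they do not show that the range in Theorem~\ref{t-main} is optimal. That theorem fails at $t=-1/2$, where $\Sp^{2}\times\RR$ is critical, and we do not know whether it holds for $-1/2<t<-3/8$. We also do not know whether the lower bound in Theorem~\ref{t-sigma}(i) can be removed.

The main step in the proof of Theorem~\ref{t-mult} is the construction of a vector field whose divergence controls $|E|$, with no pinching assumption. It combines a Weitzenb\"ock formula for $E/R$ with a weighted Bochner formula for $\log R$, in the style of Gidas and Spruck~\cite{gs}. The Weitzenb\"ock and Bochner formulas were used together by Catino~\cite{cat}, for pinched metrics on closed manifolds and $-1/3\leq t<-1/6$. To integrate on a non-compact manifold, we observe that the traced equation gives a spectral lower bound for the Ricci curvature, and we pass to the conformal metric $R^{2(3+8t)}g$. This technique comes from Fischer-Colbrie~\cite{fc} and Shen and Ye~\cite{sy}; see~\cite{cmr,ax,hw} for closely related volume estimates.

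\section{The Euler-Lagrange equation for $\Ft$}\label{s-euler}

By~\cite[Proposition 4.66]{besse} (see also~\cite[Section 2]{cmm16}),
$$
(\nabla\Ft)_{ij}=-\Delta R_{ij}+(1+2t)\nabla^{2}_{ij}R-\frac{1+4t}{2}(\Delta R)g_{ij}+\frac12\big(|Ric|^{2}+tR^{2}\big)g_{ij}-2R_{ikjl}R_{kl}-2tRR_{ij}\,.
$$
In dimension three $R_{ikjl}E_{kl}=-2E_{ik}E_{kj}-\frac16RE_{ij}+|E|^{2}g_{ij}$. We set
$$
\eps\,=\,3+8t\,,\qquad \tau\,=\,-t-\frac13\,=\,\frac{1-3\eps}{24}\,,
$$
so that $-3/8\leq t\leq-1/3$ corresponds to $0\leq\eps\leq1/3$. Separating the trace-less part and the trace gives the following.

\begin{prop}\label{p-euler}
A metric on $M^{3}$ satisfies~\eqref{eq-mult} if and only if
\begin{align}
\Delta E&=\frac{1+\eps}{4}\Big(\nabla^{2}R-\frac13(\Delta R)g\Big)+4\Big(E^{2}-\frac13|E|^{2}g\Big)+\frac{5-3\eps}{12}RE\,,\label{eq-E}\\
\eps\,\Delta R&=\tau R^{2}-|E|^{2}-\Lambda\,.\label{eq-R}
\end{align}
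\end{prop}

On the open set $\{R>0\}$ we use the notation
$$
u=\log R\,,\qquad N=\frac{E}{R}\,,\qquad P=-\frac{\Delta R}{R^{2}}\,,\qquad Z=\nabla^{2}u-\frac13(\Delta u)g\,.
$$
The definition of $P$, equation~\eqref{eq-R} and the Bianchi identity $\dive E=\frac16\nabla R$ then read
\begin{equation}\label{eq-basic}
\Delta u=-RP-|\nabla u|^{2}\,,\qquad \eps P=|N|^{2}-\tau+\frac{\Lambda}{R^{2}}\,,\qquad \dive N=\Big(\frac16g-N\Big)\nabla u\,.
\end{equation}

\begin{cor}\label{c-weitz}
Let $g$ satisfy~\eqref{eq-mult}. On $\{R>0\}$ the vector field
$$
X_{1}\,=\,\frac12R^{2}\,\nabla|N|^{2}+R^{2}\Big(\tau g-\frac{1+\eps}{4}N\Big)\nabla u-\Lambda\nabla u
$$
satisfies
\begin{equation}\label{eq-X1}
\dive X_{1}=R^{2}\Big(|\nabla N|^{2}-\frac{\eps}{6}|\nabla u|^{2}\Big)+\Lambda|\nabla u|^{2}+R^{3}\Big(4\tr N^{3}+\frac{5-3\eps}{12}|N|^{2}+\eps P^{2}\Big).
\end{equation}
\end{cor}

\begin{proof}
Since $\nabla_{k}(R^{2}\nabla_{k}N)=R\Delta E-E\Delta R$, equation~\eqref{eq-E} gives
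$$
\dive\Big(\frac12R^{2}\nabla|N|^{2}\Big)=R^{2}|\nabla N|^{2}+\frac{1+\eps}{4}\langle E,\nabla^{2}R\rangle+R^{3}\Big(4\tr N^{3}+\frac{5-3\eps}{12}|N|^{2}+P|N|^{2}\Big).
$$
For the other terms we have
\begin{gather*}
\dive(R^{2}N\nabla u)=\langle E,\nabla^{2}R\rangle+\tfrac16R^{2}|\nabla u|^{2}\,,\\
\dive(R^{2}\nabla u)=R^{2}|\nabla u|^{2}-R^{3}P\,,\qquad -\Delta u=RP+|\nabla u|^{2}\,.
\end{gather*}
In the sum, the Hessian terms cancel and the coefficient of $R^{2}|\nabla u|^{2}$ is $\tau-\frac{1+\eps}{24}=-\frac\eps6$. The terms containing $P$ add up to $R^{3}P(|N|^{2}-\tau+\Lambda R^{-2})=\eps R^{3}P^{2}$.
\end{proof}

We will often use the standard inequalities
\begin{equation}\label{eq-alg}
|S(\nu,\nu)|\leq\sqrt{2/3}\;|S|\,,\qquad |\tr S^{3}|\leq\frac{1}{\sqrt6}|S|^{3}\,,
\end{equation}
valid in dimension three for a trace-less symmetric tensor $S$ and a unit vector $\nu$.

\section{Proof of Theorems~\ref{t-main} and~\ref{t-mult}}\label{s-main}

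Until the final proofs of this section we assume that $g$ satisfies~\eqref{eq-mult}, with
$$
0<\eps\leq1/3\,,\qquad\Lambda\geq0\,,\qquad R>0\,.
$$
In particular $0\leq\tau<1/24$ and $\eps P\geq|N|^{2}-\tau$. The letters $c$ and $C$ denote positive constants, which may change from line to line.

The negative gradient term in~\eqref{eq-X1} will be compensated by a second vector field.

\begin{lemma}\label{l-boch}
Let $\kappa=(2+9\eps)/5$ and $X_{2}=R\big(\nabla^{2}u-(\Delta u)g-\kappa|\nabla u|^{2}g\big)\nabla u$. Then
$$
\dive X_{2}\,\geq\,\frac{R}{20}\big(|Z|^{2}+|\nabla u|^{4}\big)-\frac23R^{3}P^{2}+R^{2}\Big[\Big(\frac13+3\eps P\Big)|\nabla u|^{2}+N(\nabla u,\nabla u)\Big].
$$
\end{lemma}

\begin{proof}
The Bochner formula and a direct computation give
\begin{align*}
R^{-1}\dive\big(R(\nabla^{2}u-(\Delta u)g)\nabla u\big)&=|Z|^{2}-\tfrac23(\Delta u)^{2}+Ric(\nabla u,\nabla u)+Z(\nabla u,\nabla u)-\tfrac23|\nabla u|^{2}\Delta u\,,\\
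R^{-1}\dive\big(R|\nabla u|^{2}\nabla u\big)&=2Z(\nabla u,\nabla u)+\tfrac53|\nabla u|^{2}\Delta u+|\nabla u|^{4}\,.
\end{align*}
Substituting $\Delta u=-RP-|\nabla u|^{2}$, we find
\begin{align*}
R^{-1}\dive X_{2}\,=\,\;&|Z|^{2}+(1-2\kappa)Z(\nabla u,\nabla u)+\tfrac23\kappa|\nabla u|^{4}\\
&-\tfrac23R^{2}P^{2}+\tfrac{5\kappa-2}{3}RP|\nabla u|^{2}+Ric(\nabla u,\nabla u)\,.
\end{align*}
Here $\frac{5\kappa-2}{3}=3\eps$ and $Ric=R(\frac13g+N)$. Since $\frac25\leq\kappa\leq1$, by~\eqref{eq-alg} the first three terms are at least
$$
|Z|^{2}-\sqrt{2/3}\,|Z||\nabla u|^{2}+\tfrac{4}{15}|\nabla u|^{4}\,\geq\,\tfrac1{20}\big(|Z|^{2}+|\nabla u|^{4}\big)\,.\qedhere
$$
\end{proof}

We will work with $X=X_{1}+\frac38\eps X_{2}$. The next two lemmas estimate the coefficients of $R^{2}$ and of $R^{3}$ in its divergence.

\begin{lemma}\label{l-grad}
There is $c=c(\eps)>0$ such that
$$
|\nabla N|^{2}+\eps\Big[\Big(\frac98\eps P-\frac1{24}\Big)|\nabla u|^{2}+\frac38N(\nabla u,\nabla u)\Big]\,\geq\,c\,|\nabla N|^{2}\,.
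$$
\end{lemma}

\begin{proof}
We may assume $\nabla u\neq0$. Let $\nu=\nabla u/|\nabla u|$ and $\xi=\frac16-N(\nu,\nu)$. The tensor
$$
Y_{kij}=\tfrac12(g_{ki}\nu_{j}+g_{kj}\nu_{i})-\tfrac13\nu_{k}g_{ij}
$$
has $|Y|^{2}=5/3$, and by~\eqref{eq-basic} we have $Y_{kij}\nabla_{k}N_{ij}=\langle\dive N,\nu\rangle=\xi|\nabla u|$. Hence
$$
|\nabla N|^{2}\,\geq\,\tfrac35\,\xi^{2}|\nabla u|^{2}\,.
$$
Moreover $\eps P\geq\frac32(\frac16-\xi)^{2}-\frac{1-3\eps}{24}$ by~\eqref{eq-alg}. So for $0\leq c<1$ the left-hand side minus the right-hand side is at least $q_{c}(\xi)|\nabla u|^{2}$, where
$$
q_{c}(\xi)=\Big(\frac35(1-c)+\frac{27}{16}\eps\Big)\xi^{2}-\frac{15}{16}\eps\,\xi+\frac{\eps}{48}+\frac{9}{64}\eps^{2}\,.
$$
The discriminant of $q_{0}$ is $-\frac{\eps}{1280}(1215\eps^{2}-513\eps+64)$. It is negative, because $513^{2}=263169<311040=4\cdot1215\cdot64$. Thus $q_{c}>0$ on $\RR$ for small $c>0$.
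\end{proof}

\begin{lemma}\label{l-pot}
There is $c=c(\eps)>0$ such that
$$
4\tr N^{3}+\frac{5-3\eps}{12}|N|^{2}+\frac34\eps P^{2}\,\geq\,c\,\big(|N|^{2}+|N|^{4}+P^{2}\big)\,.
$$
\end{lemma}

\begin{proof}
Let $y=\sqrt{24}\,|N|$ and $\sigma=3\eps\in(0,1]$, so that $24\eps P\geq y^{2}-1+\sigma$. Define
$$
\psi(y)\,=\,y^{2}(10-2\sigma-8y)+\frac{9}{4\sigma}(y^{2}-1+\sigma)_{+}^{2}\,.
$$
By~\eqref{eq-alg} and $(y^{2}-1+\sigma)_{+}\leq y^{2}$, for every $\theta\in(0,1)$ we have
$$
576\Big(4\tr N^{3}+\frac{5-3\eps}{12}|N|^{2}+(1-\theta)\frac34\eps P^{2}\Big)\,\geq\,\psi(y)-\frac{9\theta}{4\sigma}y^{4}\,.
$$
It is therefore enough to prove that $\psi(y)\geq c(y^{2}+y^{4})$, and then to choose $\theta$ small. This bound is clear for $y$ near $0$ and near $\infty$, so we only need $\psi>0$ on $(0,\infty)$.

If $0<y\leq1$, the first term of $\psi$ is positive unless $y=\sigma=1$, and in that case the second one is. If $y>1$, then
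$$
\frac{(y^{2}-1+\sigma)^{2}}{\sigma}=\frac{(y^{2}-1)^{2}}{\sigma}+2(y^{2}-1)+\sigma\,\geq\,y^{4}-1+\sigma\,,
$$
and so
$$
\psi(y)\,\geq\,y^{2}\Big(8-8y+\frac94y^{2}\Big)+(1-\sigma)\Big(2y^{2}-\frac94\Big)\,\geq\,\frac89-\frac14\,>\,0\,.\qedhere
$$
\end{proof}

\begin{cor}\label{c-div}
Let $X=X_{1}+\frac38\eps X_{2}$ and
$$
\G\,=\,R^{3}\big(|N|^{2}+|N|^{4}+P^{2}\big)+R^{2}|\nabla N|^{2}+R\big(|Z|^{2}+|\nabla u|^{4}\big)\,.
$$
Then $\dive X\geq c\,\G$. If moreover $\Lambda=0$ and $\tau>0$, then $R^{3}\leq C\G$ and $|X|\leq CR^{1/4}\G^{3/4}$. The constants depend only on $\eps$.
\end{cor}

\begin{proof}
For the first inequality, add~\eqref{eq-X1} to $\frac38\eps$ times the inequality of Lemma~\ref{l-boch}, discard $\Lambda|\nabla u|^{2}$, and apply Lemmas~\ref{l-grad} and~\ref{l-pot}.

If $\Lambda=0$, then $\tau=|N|^{2}-\eps P$. When $\tau>0$ this bounds $|N|^{4}+P^{2}$ from below, so $R^{3}\leq C\G$. Finally,
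$$
|X|\,\leq\,C\Big(R^{2}|N||\nabla N|+R^{2}(1+|N|+|P|)|\nabla u|+R|Z||\nabla u|+R|\nabla u|^{3}\Big),
$$
and each term is at most $CR^{1/4}\G^{3/4}$, since
\begin{gather*}
|N|\leq(\G/R^{3})^{1/4},\qquad 1+|N|+|P|\leq C(\G/R^{3})^{1/2},\\
|\nabla N|\leq(\G/R^{2})^{1/2},\qquad|\nabla u|\leq(\G/R)^{1/4},\qquad|Z|\leq(\G/R)^{1/2}.\qedhere
\end{gather*}
\end{proof}

The last lemma provides the cut-off functions for the non-compact case. It uses only the traced equation~\eqref{eq-R}.

\begin{lemma}\label{l-vol}
Assume that $(M^{3},g)$ is complete and non-compact. Then $\Lambda=0$, $\tau>0$, and the metric $\tilde g=R^{2\eps}g$ is complete. Moreover, the $\tilde g$-balls $\tilde B_{\rho}$ centered at a fixed point $O$ satisfy
$$
\int_{\tilde B_{\rho}}R^{2\eps}\,dV\,\leq\,C\rho^{7/2}\qquad\hbox{for all }\rho\geq1\,.
$$
\end{lemma}

\begin{proof}
Let $f=\eps u$, so that $\tilde g=e^{2f}g$. Since $\eps\leq1/3$, we have $\Delta f+3|\nabla f|^{2}\leq\eps\Delta R/R=-\eps RP$. By~\eqref{eq-basic} and~\eqref{eq-alg}, for every unit vector $\nu$,
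\begin{equation}\label{eq-spec}
Ric(\nu,\nu)-\Delta f-3|\nabla f|^{2}\,\geq\,R\Big(\frac13-\sqrt{2/3}\,|N|+|N|^{2}-\tau\Big)+\frac\Lambda R\,\geq\,\frac R8+\frac\Lambda R\,=:\,W\,.
\end{equation}

Let $\tilde r$ be the $\tilde g$-distance from $O$. Where $\tilde r$ is smooth, $\nu=e^{-f}\nabla\tilde r$ is a $g$-unit vector field, and $\nabla_{\nu}\nu=\nabla f-f'\nu$, where a prime denotes the derivative along $\nu$. Let $I\!I$ and $H=\dive\nu$ be the second fundamental form and the mean curvature of the level sets of $\tilde r$ with respect to $g$. Then
$$
H'=\dive(\nabla_{\nu}\nu)-|I\!I|^{2}-Ric(\nu,\nu)=\Delta f-f''-f'H-|I\!I|^{2}-Ric(\nu,\nu)\,.
$$
By~\eqref{eq-spec} and $|I\!I|^{2}\geq H^{2}/2$, the function $h=H+f'$ satisfies
\begin{equation}\label{eq-ricc}
h'\,\leq\,-\frac12h^{2}-\frac52(f')^{2}-W\,.
\end{equation}

Let $L\in(0,\infty]$ be the supremum of the radii $\rho$ for which $\tilde B_{\rho}$ is relatively compact. The ball $\tilde B_{L}$ is not relatively compact, and each of its points is joined to $O$ by a minimizing $\tilde g$-geodesic. Parametrize these geodesics by $g$-arclength $s$ and let their endpoints diverge. Since $g$ is complete, a subsequence converges to a minimizing $\tilde g$-geodesic $\gamma:[0,\infty)\to M^{3}$ of $\tilde g$-length at most $L$.

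The function $\tilde r$ is smooth near $\gamma(s)$ for every $s>0$, so~\eqref{eq-ricc} holds along $\gamma$ on $(0,\infty)$. In particular $h\geq0$, since otherwise $h$ would tend to $-\infty$ in finite time. Multiplying~\eqref{eq-ricc} by $s$ and using $h-\frac s2h^{2}\leq\frac1{2s}$, we get $(sh)'\leq\frac1{2s}-s\big(\frac52(f')^{2}+W\big)$. Hence
\begin{equation}\label{eq-log}
\int_{1}^{S}s\Big(\frac52(f')^{2}+W\Big)ds\,\leq\,h(1)+\frac12\log S\qquad\hbox{for all }S\geq1\,.
\end{equation}
The Cauchy-Schwarz inequality gives $|f(S)-f(1)|\leq(\log S+h(1))/\sqrt5$, so $e^{f}\geq c\,s^{-1/\sqrt5}$ along $\gamma$ for $s\geq1$. Thus $\gamma$ has infinite $\tilde g$-length. It follows that $L=\infty$, that is, $\tilde g$ is complete.

If $\Lambda>0$, then $W\geq\sqrt{\Lambda/2}$. If $\tau=0$, then $\eps=1/3$ and $W\geq e^{3f}/8\geq c\,s^{-3/\sqrt5}$, with $3/\sqrt5<2$. In both cases the left-hand side of~\eqref{eq-log} grows at least like a positive power of $S$, which is impossible. Hence $\Lambda=0$ and $\tau>0$.

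Finally, write $e^{2f}dV=J\,d\tilde r\,d\theta$ in $\tilde g$-polar coordinates at $O$. Since $\partial_{\tilde r}=e^{-f}\nu$, before the cut locus we have
$$
\tilde h\,:=\,\partial_{\tilde r}\log J\,=\,e^{-2f}\dive(e^{f}\nu)\,=\,e^{-f}h\,.
$$
By~\eqref{eq-ricc},
$$
\partial_{\tilde r}\tilde h\,=\,e^{-2f}(h'-f'h)\,\leq\,-e^{-2f}\Big(\frac12h^{2}+f'h+\frac52(f')^{2}\Big)\,\leq\,-\frac25\tilde h^{2}\,.
$$
Therefore $\tilde h\leq5/(2\tilde r)$, and $J\tilde r^{-5/2}$ is non-increasing in $\tilde r$. Comparing with a small fixed radius and integrating gives the volume bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-mult}]
It is enough to show that $E\equiv0$, since the value of $\Lambda$ then follows from~\eqref{eq-R}.

Suppose first that $\eps=0$. The case $\Lambda=0$ is the theorem of~\cite{cmm16}, and it also follows from Theorem~\ref{t-sigma}(i). If $\Lambda>0$, then~\eqref{eq-R} gives $R\geq\sqrt{24\Lambda}$ and $|N|^{2}\leq1/24$. Hence $Ric\geq\frac16Rg$, and $M^{3}$ is compact by Myers' theorem. By~\eqref{eq-X1} and~\eqref{eq-alg} we have $\dive X_{1}\geq\frac1{12}R^{3}|N|^{2}$, so $E\equiv0$, as in~\cite{gv01}.

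Now let $\eps>0$. Since $\eps\Delta R\leq\tau R^{2}$, the strong maximum principle shows that $R\equiv0$ or $R>0$. In the first case $E\equiv0$ by~\eqref{eq-R}, so assume $R>0$. If $M^{3}$ is compact, integrating $\dive X\geq c\,\G$ gives $E\equiv0$.

It remains to exclude that $M^{3}$ is non-compact. In that case $\Lambda=0$ and $\tau>0$ by Lemma~\ref{l-vol}. By Corollary~\ref{c-div}, every compactly supported Lipschitz function $\eta\geq0$ satisfies
$$
\int\eta^{4}\G\,dV\,\leq\,C\int\eta^{3}|\nabla\eta|\,R^{1/4}\G^{3/4}\,dV\,.
$$
H\"older's inequality and $R^{3}\leq C\G$ then yield
$$
\int\eta^{4}R^{3}\,dV\,\leq\,C\int R\,|\nabla\eta|^{4}\,dV\,.
$$
Take $\eta=\zeta^{4}$, with $\zeta=\min\{1,(2-\tilde r/\rho)_{+}\}$. This has compact support because $\tilde g$ is complete, and $|\nabla\zeta|\leq R^{\eps}/\rho$. Writing $d\mu=R^{2\eps}dV$, we obtain
$$
I_{\rho}\,:=\,\int\zeta^{16}R^{3-2\eps}\,d\mu\,\leq\,\frac{C}{\rho^{4}}\int\zeta^{12}R^{1+2\eps}\,d\mu\,.
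$$
The exponent $\beta=\frac{1+2\eps}{3-2\eps}$ is at most $\frac57<\frac34$, so
$$
\zeta^{12}R^{1+2\eps}\,\leq\,\big(\zeta^{16}R^{3-2\eps}\big)^{\beta}\,\leq\,1+\zeta^{16}R^{3-2\eps}\,.
$$
By Lemma~\ref{l-vol}, $I_{\rho}\leq C\rho^{-4}(\rho^{7/2}+I_{\rho})$ for $\rho\geq1$. Hence $\int_{\tilde B_{\rho}}R^{3}dV\leq I_{\rho}\to0$ as $\rho\to\infty$, which contradicts $R>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-main}]
For $t>-1/3$, every complete critical metric is flat by~\cite[Theorem 1.2]{cmm23}. For $-3/8\leq t\leq-1/3$, Theorem~\ref{t-mult} with $\Lambda=0$ shows that $g$ has constant curvature and that $(t+\frac13)R^{2}=0$.
\end{proof}

\section{Proof of Theorem~\ref{t-sharp}}\label{s-sharp}

The metrics bifurcate from the round metric $g_{0}$ of $\Sp^{3}\subset\RR^{3}\times\RR$ within its conformal class. The second variation of $\Ft$ at $g_{0}$ is analyzed in~\cite{gv15}; we only need its conformal part.

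For $0<\alpha<1$, let $C^{k,\alpha}_{*}$ be the space of $C^{k,\alpha}$ functions on $\Sp^{3}$ which are invariant under $O(3)\times\{\pm1\}$. The invariant eigenfunctions of $-\Delta_{0}$ are the multiples of the zonal harmonics $Y_{\ell}$ of even degree $\ell$, with eigenvalues $\lambda_{\ell}=\ell(\ell+2)$. For $\eps<0$ and $w\in C^{4,\alpha}_{*}$ define
$$
\mathcal{N}(\eps,w)\,=\,\eps\Delta R+|E|^{2}-\tau(R^{2}-36)\,\in\,C^{0,\alpha}_{*}\,,
$$
where all quantities refer to $g=e^{2w}g_{0}$. The map $\mathcal{N}$ is smooth, $\mathcal{N}(\eps,0)=0$, and $\mathcal{N}=0$ is equation~\eqref{eq-R} with $\Lambda=36\tau>0$. The linearization of $R$ at $w=0$ is $-4(\Delta_{0}+3)$, hence
$$
D_{w}\mathcal{N}(\eps,0)\,=\,-4(\eps\Delta_{0}-12\tau)(\Delta_{0}+3)\,.
$$
This operator is elliptic and formally self-adjoint, and it multiplies $Y_{\ell}$ by
$$
2(3-\lambda_{\ell})\big(1+\eps(2\lambda_{\ell}-3)\big)\,.
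$$
Fix an even $\ell\geq2$ and let $\eps_{\ell}=-1/(2\lambda_{\ell}-3)$. At $\eps=\eps_{\ell}$ the kernel is spanned by $Y_{\ell}$, and the range is the $L^{2}$-orthogonal complement of $Y_{\ell}$. Moreover $\partial_{\eps}D_{w}\mathcal{N}(\eps_{\ell},0)Y_{\ell}$ is a non-zero multiple of $Y_{\ell}$, so it is not in the range. These are the hypotheses of the Crandall-Rabinowitz theorem~\cite[Theorem 1.7]{cr}, which gives a curve of solutions $(\eps(s),w(s))$ with
$$
\eps(s)\to\eps_{\ell}\,,\qquad w(s)=sY_{\ell}+o(s)\quad\hbox{in }C^{4,\alpha}\,,\qquad\hbox{as }s\to0\,.
$$
The equation is semilinear with principal part $-4\eps e^{-4w}\Delta_{0}^{2}w$, so $w(s)$ is smooth. For small $s\neq0$ the metric $g=e^{2w(s)}g_{0}$ has positive sectional curvature, and $R=6+4s(\lambda_{\ell}-3)Y_{\ell}+o(s)$ is not constant.

We check that $g$ solves the whole system~\eqref{eq-mult}. The tensor $S=\nabla\Ft-\frac\Lambda6g$ is trace-less by~\eqref{eq-R}, divergence-free because $\Ft$ is invariant under diffeomorphisms, and $O(3)$-invariant. Writing $g=dr^{2}+\phi(r)^{2}g_{\Sp^{2}}$, we therefore have
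$$
S=a(r)\big(dr^{2}-\tfrac12\phi^{2}g_{\Sp^{2}}\big)\,,\qquad (a\phi^{3})'=0\,.
$$
Since $a$ is bounded and $\phi$ vanishes at the poles, $S=0$.

Finally $\eps_{\ell}<0$ and $\eps_{\ell}\to0$ as $\ell\to\infty$. Choosing a sufficiently small $s\neq0$ for each $\ell$ proves the theorem.\qed

\section{Proof of Theorem~\ref{t-sigma}}\label{s-sigma}

In this section $\eps=\Lambda=0$, so that~\eqref{eq-R} reads $|E|^{2}=\frac1{24}R^{2}$, or $\sigma_{2}(A)=0$. Let
$$
T\,=\,\tfrac16Rg-E\,=\,(\tr A)g-A\,.
$$
This tensor is divergence-free, and $T(\nu,\nu)$ is the sectional curvature of the plane orthogonal to the unit vector $\nu$. By~\eqref{eq-alg}, all sectional curvatures at a point lie between $0$ and $R/3$. On $\{R>0\}$ we have $X_{1}=\frac14T\nabla R$, and~\eqref{eq-X1} gives the following form of the main inequality of~\cite{cmm16}:
\begin{equation}\label{eq-sub}
\langle T,\nabla^{2}R\rangle\,=\,\dive(T\nabla R)\,\geq\,4R^{2}|\nabla N|^{2}+\frac1{72}R^{3}\,.
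\end{equation}
Where $R<0$ we use instead the Cotton tensor $\Cot_{ijk}=\nabla_{k}A_{ij}-\nabla_{j}A_{ik}$, as Gursky and Viaclovsky did in the closed case~\cite{gv01}.

\begin{lemma}\label{l-cot}
A metric on $M^{3}$ is critical for $\mathscr{F}_{2}$ if and only if $\sigma_{2}(A)=0$ and
$$
\nabla_{k}\Cot_{ijk}\,=\,A_{ik}A_{kj}-(\tr A)A_{ij}\,.
$$
In this case $\nabla_{k}(A_{ij}\Cot_{ijk})=\frac12|\Cot|^{2}+3\det A$, and $\det A\geq0$ wherever $R\leq0$.
\end{lemma}

\begin{proof}
Commuting derivatives and using $\dive A=\frac14\nabla R$, we get
$$
\nabla_{k}\nabla_{j}A_{ik}=\tfrac14\nabla^{2}_{ij}R+3E_{ik}E_{kj}+\tfrac12RE_{ij}-|E|^{2}g_{ij}\,.
$$
Hence~\eqref{eq-E} is equivalent to $\nabla_{k}\Cot_{ijk}=E_{ik}E_{kj}-\frac13|E|^{2}g_{ij}-\frac1{12}RE_{ij}$. When $|E|^{2}=\frac1{24}R^{2}$, the right-hand side is $A^{2}-(\tr A)A$. Its contraction with $A$ equals $3\det A$ by Newton's identities, and it also equals $\tr E^{3}-\frac1{12}R|E|^{2}$, which is non-negative for $R\leq0$ by~\eqref{eq-alg}. Finally $\Cot_{ijk}\nabla_{k}A_{ij}=\frac12|\Cot|^{2}$.
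\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-sigma}(i)]
The sectional curvature is bounded below by $-C(1+r^{2})$. Under this condition the Omori-Yau principle for the Hessian holds~\cite{cx,prs}: for every smooth function $v$ bounded above there are points $p_{j}$ with
$$
v(p_{j})\to\sup v\,,\qquad|\nabla v|(p_{j})\to0\,,\qquad\nabla^{2}v(p_{j})\leq\tfrac1j\,g\,.
$$
Suppose that $\sup R>0$. Take $v=\chi(R)$, where $\chi$ is smooth, strictly increasing, and equal to $-(1+x)^{-1/2}$ for $x\geq0$. Then $R(p_{j})\to\sup R\in(0,\infty]$. Where $R>0$, the tensor $b=T/R$ satisfies $0\leq b\leq\frac13g$ and $\tr b=\frac12$, and~\eqref{eq-sub} gives
$$
\langle b,\nabla^{2}v\rangle\,\geq\,\frac{R^{2}}{144(1+R)^{3/2}}-(1+R)^{1/2}|\nabla v|^{2}\,.
$$
At $p_{j}$ we obtain $\frac{R^{2}}{144(1+R)^{2}}\leq\frac1{2j}+|\nabla v|^{2}\to0$, a contradiction. Thus $R\leq0$, and the sectional curvature is non-positive.
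\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-sigma}(ii)]
By assumption there are compactly supported Lipschitz functions $\eta_{j}\geq0$, equal to $1$ on balls which exhaust $M^{3}$, such that $\int R^{2}|\nabla\eta_{j}|^{2}dV\to0$.

\smallskip\noindent\emph{Step 1: $R\leq0$.} Let $\chi:\RR\to[0,1]$ be smooth, non-decreasing and supported in $(0,\infty)$. Multiply~\eqref{eq-sub} by $\chi(R)\eta_{j}^{2}$ and integrate by parts. The term containing $\chi'$ can be discarded, because $T\geq0$ on $\{R>0\}$. By~\eqref{eq-basic} we have $|T\nabla R|=R^{2}|\dive N|\leq CR^{2}|\nabla N|$, so Young's inequality gives
$$
\int\chi(R)\,\eta_{j}^{2}R^{3}\,dV\,\leq\,C\int R^{2}|\nabla\eta_{j}|^{2}\,dV\,\longrightarrow\,0\,.
$$
Since $\chi$ is arbitrary, $R\leq0$.

\smallskip\noindent\emph{Step 2: $A$ is a Codazzi tensor of rank at most one.} By Lemma~\ref{l-cot}, Young's inequality and $|A|^{2}=R^{2}/16$,
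$$
\int\eta_{j}^{2}\Big(\frac14|\Cot|^{2}+3\det A\Big)dV\,\leq\,C\int R^{2}|\nabla\eta_{j}|^{2}\,dV\,\longrightarrow\,0\,.
$$
Both terms are non-negative, so $\Cot=0$ and $\det A=0$. As $\sigma_{2}(A)=0$, the rank of $A$ is at most one.

\smallskip\noindent\emph{Step 3: $R\equiv0$.} Suppose that $U=\{R<0\}$ is not empty, and let $\phi=-1/R$ on $U$. There $A=\frac R4\,\nu\otimes\nu$, where $\nu$ is a unit one-form defined locally up to sign. The Codazzi equation is equivalent to
$$
d(\nu/\phi)=0\,,\qquad\nabla_{Y}\nu=0\quad\hbox{for all }Y\in\ker\nu\,.
$$
Hence $\ker A$ is tangent to a foliation of $U$ by totally geodesic surfaces, which are flat because $T(\nu,\nu)=0$. Locally $\nu=\phi\,dz$ and $g=g_{\Sigma}+\phi^{2}dz^{2}$, where the leaf metric $g_{\Sigma}$ does not depend on $z$. The plane spanned by $\nu$ and a unit vector $Y\in\ker\nu$ has curvature $-\nabla^{2}_{\Sigma}\phi(Y,Y)/\phi$, and this must equal $R/4$. Therefore
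$$
\nabla^{2}_{\Sigma}\phi\,=\,\tfrac14\,g_{\Sigma}\,.
$$
Along a geodesic in a leaf, $\phi$ is thus a quadratic polynomial. So $R$ cannot tend to zero in finite time, and the geodesic never leaves $U$. Each leaf is then complete and flat. On its universal cover $\phi$ has a unique critical point, which every deck transformation must fix. Hence the leaf is a Euclidean plane, on which $\phi=\phi_{0}+|x|^{2}/8$ with $\phi_{0}>0$.

By the implicit function theorem, the minimum points of $\phi$ on the leaves form a smooth curve transverse to the foliation. Let $\gamma:I\to U$ be a compact embedded arc of this curve, parametrized so that $(\nu/\phi)(\dot\gamma)=1$. Let $e_{1},e_{2}$ be an orthonormal frame of $\ker A$ along $\gamma$, and set
$$
\Phi:\RR^{2}\times I\to U\,,\qquad\Phi(x,z)=\exp_{\gamma(z)}\big(x^{1}e_{1}+x^{2}e_{2}\big)\,.
$$
The map $\Phi$ sends each plane $\RR^{2}\times\{z\}$ isometrically onto a leaf. It is injective, because every leaf has only one minimum point. The form $\Phi^{*}(\nu/\phi)$, globally defined on the simply connected set $\RR^{2}\times I$, is closed and vanishes on these planes, so it equals $dz$. Hence $\Phi^{*}dV=\phi\,dx\,dz$. If $\gamma(I)\subset B_{s_{0}}$, then for all large $s$
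$$
\int_{B_{s}}R^{2}\,dV\,\geq\,\int_{I}\int_{|x|<s-s_{0}}\frac{dx\,dz}{\phi_{0}(z)+|x|^{2}/8}\,\geq\,c\log s\,,
$$
against the hypothesis. So $R\equiv0$, and then $E\equiv0$ by~\eqref{eq-R}.
\end{proof}

\begin{rem}\label{r-ex}
Let $a\geq0$ be a smooth, compactly supported function on $\RR$, not identically zero. Consider on $\RR^{3}$ the complete metric
$$
g=dx^{2}+dy^{2}+F^{2}dz^{2}\,,\qquad F=1+a(z)(x^{2}+y^{2})\,,
$$
which is of the type found in~\cite{gv01}. It has $R=-8a/F$, and $A=-2aF\,dz^{2}$ is a Codazzi tensor of rank at most one. By Lemma~\ref{l-cot}, $g$ is critical for $\mathscr{F}_{2}$. For balls centered at the origin,
$$
\int_{B_{s}}R^{2}\,dV\,\leq\,64\pi\int_{\RR}a\log(1+as^{2})\,dz\,=\,O(\log s)\,.
$$
So the rate in Theorem~\ref{t-sigma}(ii) is optimal. The example also shows that the conclusion of (i) cannot be improved to ``$g$ is flat or $R<0$ everywhere''.
\end{rem}

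\end{document}
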